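\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\title{The lifting problem for general ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a general ideal lying between two consecutive powers $\m^{s+1}\subset\m^s$ of the maximal ideal of a polynomial ring in $n\geq4$ variables has a radical lifting, over an algebraically closed field of characteristic zero. Except for four small pairs $(n,s)$, this happens if and only if the degree $s$ part of the ideal has codimension at most $s$ or dimension at most $n+s$. The same condition characterizes smoothability. Thus the dimension count by which Iarrobino found non-smoothable algebras in 1972 is the only obstruction for these families.

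We also show that, for $n\geq4$ and with finitely many exceptional pairs $(n,s)$, the ideal generated by $r$ general forms of degree $s$ has a radical lifting if and only if $r\leq n$ or $r\geq\binom{n+s-1}{s}-s$.
\end{abstract}

\maketitle

\section*{Introduction}

The lifting problem of Geramita, Gregory and Roberts \cite{GGR} asks which homogeneous ideals of $K[x_0,\dots,x_{n-1}]$ are obtained from a radical ideal of $K[x_0,\dots,x_n]$ by cutting with the non-zero-divisor $x_n$. The answer is positive for monomial ideals over an infinite field \cite{H66,GGR} and for ideals in two variables in characteristic zero \cite{Ro}. Bertone, Cioffi, Guida and Roggero \cite{BCGR} constructed the scheme $\mathrm L_H$ of all liftings of an ideal $H$. They also proved that Cohen--Macaulay ideals of codimension two have radical liftings, which settled a question of \cite{Rlg}.

In higher codimension the answer is often negative, for a reason found by Iarrobino \cite{Ia}. Let $\m=(x_0,\dots,x_{n-1})$. The ideals $H$ with
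\[
\m^{s+1}\subseteq H\subseteq\m^s,\qquad \dim_K\m^s/H=a,\qquad \dim_KH/\m^{s+1}=b
\]
are called \emph{very compressed}. They form a Grassmannian of dimension $ab$, and they all have the same colength $d$. An ideal with a radical lifting is smoothable, and the smoothable component of the Hilbert scheme has dimension $nd$. Hence, for $d\geq2$, the general $H$ can have a radical lifting only if
\[
ab<n(d-1).
\]

We prove the converse. Assume that $K$ is algebraically closed of characteristic zero, that $n\geq4$ and $s\geq2$, and that $(n,s)$ is not one of $(4,2)$, $(4,3)$, $(4,4)$, $(5,2)$. Then Iarrobino's inequality is equivalent to the existence of a radical lifting of the general $H$, to the smoothability of every $H$ in the Grassmannian, and to the explicit condition
\[
a\leq s\qquad\text{or}\qquad b\leq n+s
\]
(Theorem \ref{th:main}). We then treat ideals generated by $r$ general forms of degree $s$. For all $n\geq8$, and for $4\leq n\leq7$ when $s$ is large, such an ideal has a radical lifting exactly when $r\leq n$ or $r\geq\binom{n+s-1}{s}-s$ (Theorem \ref{th:forms}).

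The question of which very compressed families are smoothable is part of \cite[Problems XV and XVI]{Je}. Most earlier work concerns $s=2$; see \cite{IE,Sh,CEVV,EV}, and \cite{Zh} for the complete answer when $(n,s)=(5,2)$. In higher degree, the closest result is that of \cite{DJNT}, where smoothability is established by computer for $n=3$ and $d\leq95$; see also \cite{Er} for $n=4$ and $d=20$.

Like \cite{EV,DJNT,Zh}, we study the map that sends a set of points to its ideal of leading forms. Our contribution is the construction, for all $n$ and $s$, of sets of points at which the differential of this map is surjective. For $a\leq s$ we use a variant of Hirschowitz's Horace method \cite{Hi}, in which the lifting theorem in degree $s-1$ supplies the genericity needed on a hyperplane. For $b\leq n+s$ we take points in the zero locus of a section of a Buchsbaum--Rim bundle. Such zero loci were investigated by Migliore, Nagel and Peterson \cite{MNP}.

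Our results do not settle every case. For $n\geq4$ and $s\geq3$ they leave out six triples $(n,s,a)$, all with $n=4$. For $n=3$ they leave out six values of $a$ in each degree $s\geq12$, and some further cases in lower degree.

Notation is fixed in Section \ref{sec:gen}, and Iarrobino's obstruction is recalled in Section \ref{sec:back}. In Section \ref{sec:diff} we give two mutually dual criteria for the surjectivity of the differential (Proposition \ref{prop:criteria}). Sections \ref{sec:a} and \ref{sec:b} contain the two constructions (Theorems \ref{th:a} and \ref{th:b}), one for each criterion. We combine them in Section \ref{sec:main} and turn to general forms in Section \ref{sec:forms}. Section \ref{sec:ex} gives examples and lists the remaining cases.

\section{Generalities}\label{sec:gen}

Throughout, $K$ is an algebraically closed field of characteristic zero and $n\geq3$. We write $S=K[x_0,\dots,x_{n-1}]$, $R=S[x_n]$ and $\m=(x_0,\dots,x_{n-1})\subset S$. We set
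\[
N_j=\dim S_j=\binom{n+j-1}{j},\qquad P_j=\dim R_j=\binom{n+j}{j}.
\]
Then $P_j=P_{j-1}+N_j$ and
\begin{equation}\label{eq:binom}
nP_{s-1}=sN_s .
\end{equation}
A property holds for a \emph{general} element of an irreducible variety if it holds on a dense open subset.

Let $\Pi\subset\PP^n$ be the hyperplane $x_n=0$, and let $\Af^n=\PP^n\setminus\Pi$. For each point $p\in\PP^n$ we fix a coordinate vector, with $x_n=1$ if $p\in\Af^n$. We denote by $\ev_p$ the evaluation of forms at this vector. The homogeneous ideal of a subset $X\subseteq\PP^n$ is $I(X)$.

For $F\in R_s^r$ and $p\in\Af^n$, let $dF_p\colon K^n\to K^r$ be the Jacobian matrix of $F$ at $p$ with respect to $x_0,\dots,x_{n-1}$. If $F(p)=0$, Euler's formula shows that $(\partial F/\partial x_n)(p)$ lies in the image of $dF_p$.

\begin{definition}\cite{GGR,Ro,BCGR}
A homogeneous ideal $I\subset R$ is a \emph{lifting} of a homogeneous ideal $H\subset S$ if $x_n$ is a non-zero-divisor on $R/I$ and the image of $I$ in $R/(x_n)=S$ is $H$.
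\end{definition}

An ideal of $S$ of colength $d$ is \emph{smoothable} if it belongs to the closure of the locus of $d$ distinct points in the Hilbert scheme of $\Af^n$. This closure is irreducible of dimension $nd$.

\begin{lemma}\label{lem:points}
Let $H\subset S$ be a homogeneous $\m$-primary ideal of colength $d$ with a radical lifting $I$. Then $I=I(\Gamma)$ for a set $\Gamma\subset\Af^n$ of $d$ points, $\dim(R/I)_j=\sum_{i\leq j}\dim(S/H)_i$ for every $j$, and $H$ is smoothable.
\end{lemma}

\begin{proof}
Since $x_n$ is a non-zero-divisor, $R/I$ is a graded free $K[x_n]$-module with fibre $S/H$ at $x_n=0$. This gives the Hilbert function. The zero locus $\Gamma$ of $I$ misses $\Pi$, because $H$ is $\m$-primary, and it has $d$ points, because $I$ is radical. The fibres of $R/I$ at $x_n=t\neq0$ are the reduced schemes $t\Gamma$, so $H$ is smoothable.
\end{proof}

Conversely, the ideal of any finite subset of $\Af^n$ is a radical lifting of its image in $S$.

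\section{Background: very compressed ideals}\label{sec:back}

In this section we express the lifting problem for a general very compressed ideal as the dominance of a morphism, and we recall the obstruction of \cite{Ia}.

Fix $s\geq1$ and $0\leq a\leq N_s$, and put
\[
b=N_s-a,\qquad d=P_{s-1}+a=P_s-b .
\]
Let $\mathrm G(s,a)$ be the set of ideals $H$ with $\m^{s+1}\subseteq H\subseteq\m^s$ and $\dim H_s=b$. By $H\mapsto H_s$ it is a Grassmannian of dimension $ab$. Its elements have colength $d$.

\begin{definition}
A set $\Gamma\subset\PP^n$ of $d$ points has \emph{type $(s,a)$} if $I(\Gamma)_{s-1}=0$ and $\Gamma$ imposes independent conditions on $R_s$. In this case $\dim I(\Gamma)_s=b$.
\end{definition}

\begin{lemma}\label{lem:subset}
Let $X\subseteq\PP^n$ be a subset with $I(X)_{s-1}=0$ and $\dim I(X)_s\leq b$. Then $X$ contains a set $\Gamma$ of type $(s,a)$. If $\dim I(X)_s=b$, then $I(\Gamma)_s=I(X)_s$.
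\end{lemma}

\begin{proof}
Choose $P_{s-1}$ points of $X$ whose evaluations form a basis of $R_{s-1}^*$. Their evaluations are also independent on $R_s$, as one sees by multiplying by a linear form that vanishes at none of them. The evaluations at all points of $X$ span a subspace of $R_s^*$ of dimension at least $P_s-b=d$, so we can enlarge our choice to $d$ independent points. The last assertion follows by comparing dimensions.
\end{proof}

Let $U(s,a)\subseteq(\Af^n)^d$ be the set of ordered sets of type $(s,a)$. It is open, and it is non-empty by Lemma \ref{lem:subset}. For $\Gamma\in U(s,a)$, let $\pi(\Gamma)$ be the image of $I(\Gamma)$ in $S$. By Lemma \ref{lem:points} it belongs to $\mathrm G(s,a)$. The spaces $I(\Gamma)_s$ form a vector bundle over $U(s,a)$, and each of them maps isomorphically onto $\pi(\Gamma)_s$. Hence we have a morphism
\[
\pi\colon U(s,a)\longrightarrow\mathrm G(s,a).
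\]
Again by Lemma \ref{lem:points}, the radical liftings of $H\in\mathrm G(s,a)$ are exactly the ideals $I(\Gamma)$ with $\pi(\Gamma)=H$. Therefore the general $H$ has a radical lifting if and only if $\pi$ is dominant.

\begin{proposition}[cf. \cite{Ia}]\label{prop:iarrobino}
Let $s\geq2$. If the general ideal of $\mathrm G(s,a)$ has a radical lifting, then every ideal of $\mathrm G(s,a)$ is smoothable. If every ideal of $\mathrm G(s,a)$ is smoothable, then $ab<n(d-1)$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{lem:points}, since smoothability is a closed condition. For the second, translation of the support maps $\mathrm G(s,a)\times\Af^n$ injectively into the smoothable component. Since $d\geq2$, the image misses the dense open locus of reduced schemes. Hence $ab+n<nd$.
\end{proof}

\section{The differential of the morphism $\pi$}\label{sec:diff}

We now describe the surjectivity of $d\pi$ in two ways. The first is convenient when $b$ is small, and the second when $a$ is small.

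For a set $\Gamma\subset\PP^n$ of type $(s,a)$, the space of \emph{relations}
\[
\Lambda(\Gamma)=\Big\{\lambda\in K^\Gamma:\ \sum_{p\in\Gamma}\lambda_p\,\ev_p=0\text{ on }R_{s-1}\Big\}
\]
has dimension $a$.

\begin{definition}\label{def:good}
Let $\lambda^1,\dots,\lambda^a$ be a basis of $\Lambda(\Gamma)$. We say that $\Gamma$ is \emph{good} if $g=0$ is the only $g=(g_1,\dots,g_a)\in I(\Gamma)_s^a$ such that
\begin{equation}\label{eq:good}
\sum_{i=1}^a\lambda^i_p\,\frac{\partial g_i}{\partial x_k}(p)=0\qquad\text{for all }p\in\Gamma\text{ and }0\leq k\leq n .
\end{equation}
\end{definition}

This notion does not depend on the basis. It does not depend on the coordinate vectors either, because rescaling the vector of $p$ multiplies the equations at $p$ by a non-zero constant. So it is invariant under all projective transformations, including those that move $\Pi$.

\begin{proposition}\label{prop:criteria}
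Let $\Gamma\in U(s,a)$, and let $F=(F_1,\dots,F_b)$ be a basis of $I(\Gamma)_s$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item the differential of $\pi$ at $\Gamma$ is surjective;
\item the evaluation map $R_{s-1}^b\to\bigoplus_{p\in\Gamma}\coker(dF_p)$ is surjective;
\item $\Gamma$ is good.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H=\pi(\Gamma)$, and let $Q$ be the cokernel of the evaluation map $R_{s-1}\to K^\Gamma$. Evaluation in degree $s$ gives
\[
S_s/H_s=R_s/(I(\Gamma)_s+x_nR_{s-1})\simeq Q .
\]
So the tangent space $\Hom(H_s,S_s/H_s)$ of the Grassmannian is identified with $\Hom(I(\Gamma)_s,Q)$.

Let $v=(v_p)\in(K^n)^\Gamma$, $f\in I(\Gamma)_s$, $f'\in R_s$ and $\varepsilon^2=0$. The form $f+\varepsilon f'$ vanishes at all the points $p+\varepsilon v_p$ if and only if $f'(p)=-df_p(v_p)$ for every $p$. Hence
\[
d\pi(v)(f)=-\big[(df_p(v_p))_{p\in\Gamma}\big]\in Q .
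\]
Using the basis $F$, we see that the cokernel of $d\pi$ is the quotient of $(K^b)^\Gamma$ by the sum of $\bigoplus_p\im(dF_p)$ and the image of $R_{s-1}^b$. Thus (i) and (ii) are equivalent.

The dual of $Q$ is $\Lambda(\Gamma)$, so the dual of $\Hom(I(\Gamma)_s,Q)$ is $I(\Gamma)_s\otimes\Lambda(\Gamma)$. An element $\sum_ig_i\otimes\lambda^i$ annihilates the image of $d\pi$ if and only if \eqref{eq:good} holds for $k<n$. The equations with $k=n$ then follow from Euler's formula. Thus (i) and (iii) are equivalent.
\end{proof}

\begin{corollary}\label{cor:good}
Suppose that $\PP^n$ contains a good set of type $(s,a)$. Then the general $H\in\mathrm G(s,a)$ is equal to $\pi(\Gamma)$ for some good $\Gamma\in U(s,a)$, and its radical liftings form a family of dimension $nd-ab$.
\end{corollary}

\begin{proof}
A projective transformation moves the given set into $\Af^n$. By Proposition \ref{prop:criteria}, the good sets then form a non-empty open subset of $U(s,a)$ on which $\pi$ is smooth. The image of this subset is open. The dimension in the statement is that of a general fibre of $\pi$.
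\end{proof}

\section{Liftings of ideals close to $\m^s$}\label{sec:a}

In this section we construct good sets for $a\leq s$. We first consider the system \eqref{eq:good} with freely chosen coefficients in place of the relations. By Terracini's lemma, this is a question about secant varieties of $\PP^{a-1}\times\PP^m$ in bidegree $(1,s)$, of the kind studied in \cite{BCC}. We give a direct proof of the case we need.

Let $Y(m,s)=\{\alpha\in\mathbb N^m:|\alpha|\leq s-1\}\subset K^m$, where $K^m$ has coordinates $y_1,\dots,y_m$. For $m,s\geq1$ we have
\begin{equation}\label{eq:split}
Y(m,s)=Y_0\sqcup Y_1,
\end{equation}
where $Y_0$ is a copy of $Y(m-1,s)$ in the hyperplane $y_m=0$, and $Y_1$ is a translate of $Y(m,s-1)$ that misses this hyperplane. By induction, no non-zero polynomial of degree at most $s-1$ vanishes on $Y(m,s)$. The number of points equals the dimension of the space of such polynomials.

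\begin{lemma}\label{lem:free}
Let $m\geq0$ and $0\leq a\leq s$, and choose general vectors $u_p\in K^a$ for $p\in Y(m,s)$. Let $g$ be an $a$-tuple of polynomials of degree at most $s$ such that
\[
g(p)=0,\qquad u_p\cdot\frac{\partial g}{\partial y_k}(p)=0\qquad(p\in Y(m,s),\ 1\leq k\leq m).
\]
Then $g=0$.
\end{lemma}

\begin{proof}
The conclusion is an open condition on the vectors $u_p$, so one example is enough. The cases $m=0$ and $a=0$ are clear. Otherwise we use \eqref{eq:split} and induction on $m+s$.

On $Y_0$, choose vectors that work for $(m-1,s,a)$ and have non-zero last coordinate. On $Y_1$, choose vectors in $K^{a-1}\times\{0\}$ that work for $(m,s-1,a-1)$. The first choice forces $g$ to vanish on $y_m=0$, so $g=y_mh$ with $\deg h\leq s-1$. At the points of $Y_1$, the tuple $h$ satisfies the same equations as $g$. Hence $h_1=\dots=h_{a-1}=0$, and $h_a$ vanishes on $Y_1$. At $p\in Y_0$, the equation with $k=m$ reads $u_p\cdot h(p)=0$, so $h_a(p)=0$. Thus $h_a$ vanishes on $Y(m,s)$, and $h_a=0$.
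\end{proof}

The coefficients in \eqref{eq:good} are determined by the points, so Lemma \ref{lem:free} does not apply to them directly. In the next proof, the inductive hypothesis allows us to prescribe general coefficients at the points lying on $\Pi$.

\begin{theorem}\label{th:a}
Let $s\geq1$ and $0\leq a\leq s$. Then there is a good set of type $(s,a)$. Consequently, the general ideal of $\mathrm G(s,a)$ has a radical lifting.
\end{theorem}

\begin{proof}
If $a=0$, every set of type $(s,a)$ is good. If $s=a=1$, any two points form a good set, because a linear form with vanishing partial derivatives is zero. So let $s\geq2$ and $a\geq1$, and assume the theorem for $(s-1,a-1)$.

\emph{Choice of the points.} Let $Y$ be a copy of $Y(n-1,s)$ in an affine chart of $\Pi$. The functionals $\ev_p$, $p\in Y$, form a basis of $S_{s-1}^*$. Let $\{L_p\}\subset S_{s-1}$ be the dual basis. Choose a general point $q\in\Pi$. Then $L_p(q)\neq0$ for every $p\in Y$. Moreover, $Y\cup\{q\}$ imposes independent conditions on $S_s$, since $N_s>N_{s-1}$.

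Next choose general vectors $\nu^1,\dots,\nu^{a-1}\in K^Y$, and put
\[
u_p=(\nu^1_p,\dots,\nu^{a-1}_p,L_p(q))\in K^a,\qquad w_i=\sum_{p\in Y}\nu^i_p\,\ev_p .
\]
The conclusion of Lemma \ref{lem:free} is unaffected by rescaling the individual vectors, and the directions of our $u_p$ are general. So that conclusion holds for them.

The $w_i$ are general elements of $S_{s-1}^*$. Hence they are independent, and their common kernel is a general subspace of codimension $a-1$. By induction and Corollary \ref{cor:good}, this kernel is $\pi(\Gamma')_{s-1}$ for a good set $\Gamma'\subset\Af^n$ of type $(s-1,a-1)$. We claim that
\[
\Gamma=\Gamma'\cup Y\cup\{q\}
\]
is a good set of type $(s,a)$.

\emph{The type of $\Gamma$.} The number of points is $(P_{s-2}+a-1)+N_{s-1}+1=d$. A form of degree $s-1$ that vanishes on $Y$ is divisible by $x_n$, and $I(\Gamma')_{s-2}=0$. Therefore
\begin{equation}\label{eq:noforms}
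I(\Gamma'\cup Y)_{s-1}=0 .
\end{equation}
Forms of degree $s$ take arbitrary values on $Y\cup\{q\}$. Forms in $x_nR_{s-1}$ vanish there and take arbitrary values on $\Gamma'$. Hence $\Gamma$ has type $(s,a)$.

\emph{The relations of $\Gamma$.} Regard $w_i$ as a functional on $R_{s-1}$. It vanishes on $I(\Gamma')_{s-1}$ by the choice of $\Gamma'$, so
\[
w_i=-\sum_{p\in\Gamma'}\mu^i_p\,\ev_p\quad\text{on }R_{s-1}
\]
for some $\mu^i\in K^{\Gamma'}$. Since $w_i$ vanishes on $x_nR_{s-2}$ and $x_n=1$ on $\Gamma'$, we have $\mu^i\in\Lambda(\Gamma')$. The $\mu^i$ are independent, because the $w_i$ are, and so they form a basis of $\Lambda(\Gamma')$. Listing the coordinates on $\Gamma'$, $Y$ and $q$ in this order, we obtain the following basis of $\Lambda(\Gamma)$:
\[
\lambda^i=(\mu^i,\nu^i,0)\quad(1\leq i<a),\qquad\lambda^a=\big(0,(L_p(q))_{p\in Y},-1\big).
\]

\emph{The set $\Gamma$ is good.} Let $g\in I(\Gamma)_s^a$ satisfy \eqref{eq:good}. For $p\in Y$ we have $(\lambda^1_p,\dots,\lambda^a_p)=u_p$. By Lemma \ref{lem:free}, the restriction of $g$ to $\Pi$ is zero. Write $g=x_nh$ with $h\in R_{s-1}^a$.

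The tuple $h$ vanishes on $\Gamma'$, and at the points of $\Gamma'$ the equations \eqref{eq:good} become
\[
\sum_{i=1}^{a-1}\mu^i_p\,\frac{\partial h_i}{\partial x_k}(p)=0 .
\]
Since $\Gamma'$ is good, $h_1=\dots=h_{a-1}=0$. At $p\in Y$, the equation with $k=n$ now reads $L_p(q)h_a(p)=0$. So $h_a$ vanishes on $\Gamma'\cup Y$, and $h_a=0$ by \eqref{eq:noforms}. This proves the claim. The last assertion of the theorem follows from Corollary \ref{cor:good}.
\end{proof}

\section{Liftings of ideals close to $\m^{s+1}$}\label{sec:b}

In this section we treat the range $b\leq n+s$ by means of condition (ii) of Proposition \ref{prop:criteria}. We look for $b$ forms that satisfy $b-n$ linear syzygies. One matrix of linear forms then describes the cokernel of their Jacobian at all their common zeros.

Let $c\geq1$ and $b=n+c$. Consider the $c\times b$ matrix
\[
M=\begin{pmatrix}
x_0&x_1&\cdots&x_n&&\\
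&\ddots&\ddots&&\ddots&\\
&&x_0&x_1&\cdots&x_n
\end{pmatrix}.
\]
It has rank $c$ at every point of $\PP^n$. So it defines a vector bundle $E$ of rank $n$, with $\det E=\cO(-c)$, by the exact sequence
\begin{equation}\label{eq:E}
0\longrightarrow E\longrightarrow\cO^b\xrightarrow{\ M\ }\cO(1)^c\longrightarrow0 .
\end{equation}
This is a Buchsbaum--Rim bundle. The cohomology of such bundles and of the zero loci of their sections is studied in \cite{MNP}. We include a proof of the vanishing that we use.

\begin{lemma}\label{lem:vanishing}
Let $0\leq j\leq n$ and $1\leq k\leq n-1$. If $H^k(\bigwedge^jE^*(t))\neq0$, then
\[
j+k=n\qquad\text{and}\qquad-k-c\leq t\leq-k-1 .
\]
Moreover, $H^0(\bigwedge^jE^*(t))=0$ if $j<n$ and $t<0$.
\end{lemma}

\begin{proof}
The $j$-th exterior power of the dual of \eqref{eq:E} is a resolution of $\bigwedge^jE^*$ whose $i$-th term, for $0\leq i\leq j$, is $\mathrm{Sym}^i(\cO(-1)^c)\otimes\bigwedge^{j-i}\cO^b$. This term is a sum of copies of $\cO(-i)$. So $H^k(\bigwedge^jE^*(t))\neq0$ implies $H^{k+i}(\cO(t-i))\neq0$ for some $i\leq j$.

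For $k=0$ this gives the last assertion. For $k\geq1$ it forces $k+i=n$ and $t-i\leq-n-1$. Hence $j+k\geq n$ and $t\leq-k-1$.

Since $\bigwedge^jE\simeq\bigwedge^{n-j}E^*(-c)$, the group $H^k(\bigwedge^jE^*(t))$ is Serre dual to $H^{n-k}(\bigwedge^{n-j}E^*(-t-n-1-c))$. Applying the previous paragraph to the latter group gives $j+k\leq n$ and $t\geq-k-c$.
\end{proof}

\begin{proposition}\label{prop:zeros}
Let $s\geq2$ and $1\leq c\leq s$. If $n$ is odd, assume also that $2c<(n-1)(s-1)$. Let $F=(F_1,\dots,F_b)$ be a general element of $H^0(E(s))\subset R_s^b$. Then the zero scheme $Z$ of $F$ is a finite reduced subscheme of $\Af^n$, $I(Z)_{s-1}=0$, and $F_1,\dots,F_b$ is a basis of $I(Z)_s$.
\end{proposition}

\begin{proof}
The bundle $E^*$ is a quotient of $\cO^b$, so $E(s)\simeq\bigwedge^{n-1}E^*(s-c)$ is globally generated. It has rank $n$. By Bertini's theorem in characteristic zero, $Z$ is finite, reduced and disjoint from $\Pi$. The Koszul complex
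\[
0\to\textstyle\bigwedge^nE^*(-ns)\to\dots\to\bigwedge^2E^*(-2s)\to E^*(-s)\to\mathcal I_Z\to0
\]
is therefore exact. Let $\mathcal K$ be the kernel of $E^*(-s)\to\mathcal I_Z$.

We first show that $H^1(\mathcal K(e))=0$ for $e\leq s$. It suffices to check that
\[
H^k\big(\textstyle\bigwedge^{k+1}E^*(e-(k+1)s)\big)=0\qquad(1\leq k\leq n-1).
\]
By Lemma \ref{lem:vanishing}, a non-zero group would give $n=2k+1$ and $ks\leq k+c$. Then $n$ would be odd and $(n-1)(s-1)\leq2c$, which we have excluded.

Next we show that $H^0(\mathcal K(s))=0$. It suffices to check that
\[
H^k\big(\textstyle\bigwedge^{k+2}E^*(-(k+1)s)\big)=0\qquad(0\leq k\leq n-2).
\]
For $k=0$ this is the last assertion of Lemma \ref{lem:vanishing}, as $n\geq3$. For $k\geq1$, a non-zero group would give $(k+1)s\leq k+c\leq k+s$, contrary to $s\geq2$.

It follows that $I(Z)_{s-1}$ is a quotient of $H^0(E^*(-1))=0$, and that the map $K^b=H^0(E^*)\to I(Z)_s$ is an isomorphism. This map sends the standard basis to $F_1,\dots,F_b$.
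\end{proof}

\begin{theorem}\label{th:b}
Let $s\geq2$ and $b=N_s-a\leq n+s$. If $n$ is odd, assume also that $2(b-n)<(n-1)(s-1)$. Then there is a good set of type $(s,a)$. Consequently, the general ideal of $\mathrm G(s,a)$ has a radical lifting.
\end{theorem}

\begin{proof}
Suppose first that $b\leq n$. General forms $F_1,\dots,F_b\in R_s$ generate the ideal of a smooth complete intersection $X$, and $X\cap\Af^n$ is dense in $X$. By Lemma \ref{lem:subset}, there is $\Gamma\subset X\cap\Af^n$ of type $(s,a)$ such that $F$ is a basis of $I(\Gamma)_s$. Every $dF_p$ is surjective, so condition (ii) of Proposition \ref{prop:criteria} holds.

Now let $c=b-n\geq1$, and take $F$ and $Z$ as in Proposition \ref{prop:zeros}. By Lemma \ref{lem:subset}, there is $\Gamma\subseteq Z$ of type $(s,a)$ such that $F$ is a basis of $I(\Gamma)_s$.

Let $p\in\Gamma$. Differentiating the identity $MF=0$ and using $F(p)=0$, we get $M(p)\,dF_p=0$. The matrix $dF_p$ has rank $n$, because $Z$ is reduced, and $M(p)$ has rank $c=b-n$. Hence $M(p)$ induces an isomorphism $\coker(dF_p)\simeq K^c$. Under these isomorphisms, the map in condition (ii) of Proposition \ref{prop:criteria} becomes the composition
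\[
R_{s-1}^b\xrightarrow{\ M\ }R_s^c\xrightarrow{\ \ev\ }(K^c)^\Gamma .
\]
The second map is surjective, because $\Gamma$ imposes independent conditions on $R_s$. By \eqref{eq:E}, the cokernel of the first map is
\[
H^1(E(s-1))=H^1\big(\textstyle\bigwedge^{n-1}E^*(s-1-c)\big).
\]
This group vanishes by Lemma \ref{lem:vanishing}, since $s-1-c\geq-1$. So $\Gamma$ is good, and Corollary \ref{cor:good} applies.
\end{proof}

\section{Sharpness of the dimension count}\label{sec:main}

We now show that the ranges covered by Theorems \ref{th:a} and \ref{th:b} are exactly those allowed by Proposition \ref{prop:iarrobino}. Put $c=b-n$. Then $a+c=N_s-n$, and by \eqref{eq:binom}
\begin{equation}\label{eq:symmetric}
ab<n(d-1)\iff ac<sN_s-n .
\end{equation}
In this section we assume that
\begin{equation}\label{eq:range}
n\geq4,\qquad s\geq2,\qquad(n,s)\notin\{(4,2),(4,3),(4,4),(5,2)\}.
\end{equation}

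\begin{lemma}\label{lem:numbers}
Under the assumption \eqref{eq:range} we have $N_s>s(n+s+2)$. If moreover $a,c\geq s+1$ and $a+c=N_s-n$, then $ac\geq sN_s-n$.
\end{lemma}

\begin{proof}
For $n=4$ we have $N_s-s(s+6)=(s^3-25s+6)/6$, which is positive for $s\geq5$. For $(n,s)=(5,3),(5,4),(6,2)$ the first inequality reads $35>30$, $70>44$ and $21>20$. When $n$ increases by one, its left side increases by $\binom{n+s-1}{s-1}\geq s$ and its right side by $s$. This proves the first assertion. For the second,
\begin{align*}
ac&\geq(s+1)(N_s-n-s-1)\\
&=sN_s-n+\big(N_s-s(n+s+2)-1\big)\geq sN_s-n.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{th:main}
Let $n$ and $s$ satisfy \eqref{eq:range}. Let $a,b\geq0$ with $a+b=\binom{n+s-1}{s}$, and let $d=\binom{n+s-1}{n}+a$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item the general ideal $H$ of colength $d$ with $\m^{s+1}\subseteq H\subseteq\m^s$ has a radical lifting;
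\item every ideal $H$ of colength $d$ with $\m^{s+1}\subseteq H\subseteq\m^s$ is smoothable;
\item $ab<n(d-1)$;
\item $a\leq s$ or $b\leq n+s$.
\end{enumerate}
If they hold, the radical liftings of the general $H$ form a family of dimension $nd-ab$. If they fail, the general $H$ is not smoothable.
\end{theorem}

\begin{proof}
Proposition \ref{prop:iarrobino} shows that (i) implies (ii) and that (ii) implies (iii). By \eqref{eq:symmetric} and Lemma \ref{lem:numbers}, (iii) implies (iv).

Assume (iv). If $a\leq s$, Theorem \ref{th:a} gives a good set of type $(s,a)$. If $b\leq n+s$, Theorem \ref{th:b} gives one. Indeed, for odd $n$ we have either $n\geq7$, or $n=5$ and $s\geq3$, and in both cases $2s<(n-1)(s-1)$. Corollary \ref{cor:good} now gives (i) and the dimension formula.

The last assertion holds because the smoothable ideals form a closed subset of $\mathrm G(s,a)$.
\end{proof}

\section{Liftings of an ideal generated by general forms}\label{sec:forms}

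In this section $H$ is generated by $r$ general forms of degree $s\geq2$. We first extend Iarrobino's inequality to this situation. The argument does not require the Hilbert function of $S/H$ to be known.

\begin{proposition}\label{prop:obstruction}
Let $n<r\leq N_s$, and let $d$ be the colength of the ideal generated by $r$ general forms of degree $s$. Suppose that the $r$-tuples generating an ideal with a radical lifting are dense in $S_s^r$. Then
\[
(r-n)(d-P_{s-1})<sN_s-n .
\]
\end{proposition}

\begin{proof}
Let $V\subseteq S_s^r$ be a dense open set on which the colength is $d$. Let $\mathcal Y$ be the reduced scheme of pairs $(F,\Gamma)$, where $F\in R_s^r$, $F|_{x_n=0}\in V$, and $\Gamma$ is an ordered set of $d$ distinct zeros of $F$ in $\Af^n$. For such a pair, the ideal generated by $F|_{x_n=1}$ has colength at most $d$, because its ideal of leading forms contains $F|_{x_n=0}$. Hence it is the ideal of the reduced scheme $\Gamma$, and $dF_p$ has rank $n$ for every $p\in\Gamma$.

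By hypothesis and Lemma \ref{lem:points}, the projection $\mathcal Y\to V$ is dominant. By generic smoothness, its differential is surjective at some point $(F,\Gamma)$. Put
\[
T=\bigoplus_{p\in\Gamma}\coker(dF_p),\qquad\dim T=(r-n)d,
\]
and let $T_j\subseteq T$ be the image of $R_j^r$ under evaluation.

A tangent vector $(F',v)$ to $\mathcal Y$ satisfies $F'(p)+dF_p(v_p)=0$ for all $p$, so $F'$ has image zero in $T$. As $F'|_{x_n=0}$ is arbitrary, we get $T_s=T_{s-1}$. Since $T_{j+1}=T_j+\sum_{i<n}x_iT_j$, it follows that $T_j=T_{s-1}$ for all $j\geq s$. But $T_j=T$ for large $j$. So $R_{s-1}^r\to T$ is surjective.

The kernel of this map contains $\partial F/\partial x_0,\dots,\partial F/\partial x_n$. These are independent, since otherwise the zero locus of $F$ in $\PP^n$ would be a cone, whereas it consists of $d\geq2$ points. Therefore $(r-n)d\leq rP_{s-1}-n-1$, and we conclude by \eqref{eq:binom}.
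\end{proof}

\begin{lemma}\label{lem:growth}
Assume that $n\geq8$, or that $4\leq n\leq7$ and $s$ is sufficiently large. Then
\[
N_{s+j}-N_s>(n+c)N_j
\]
for all positive integers $c,j$ with $cj\leq s$ and $j<s$.
\end{lemma}

\begin{proof}
Put
\[
\rho(1,j)=\frac{N_{2j+1}-N_{j+1}}{N_j},\qquad\rho(c,j)=\frac{N_{(c+1)j}-N_{cj}}{N_j}\quad(c\geq2).
\]
The difference $N_{e+j}-N_e$ increases with $e$. So the required inequality holds whenever $\rho(c,j)>n+c$.

We have $N_u/N_v=\prod_{i=1}^{n-1}(u+i)/(v+i)$. Factor by factor, the ratios $N_{(c+1)j}/N_{cj}$, $N_{cj}/N_j$ and $N_{2j+1}/N_j$ are non-decreasing in $j$, and $N_{j+1}/N_j$ is decreasing in $j$. Hence $\rho(c,j)$ is non-decreasing in $j$. Moreover,
\[
\rho(1,1)=\rho(2,1)=\frac{n^2-1}{6},\qquad\rho(c,1)=\frac1n\binom{n+c-1}{c+1}\quad(c\geq2).
\]

If $n\geq8$, then $(n^2-1)/6>n+2$. Also $\rho(c+1,1)-\rho(c,1)=\frac1n\binom{n+c-1}{c+2}\geq1$ for $c\geq2$. So $\rho(c,j)>n+c$ for all $c$ and $j$.

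Let $4\leq n\leq7$. Since $\rho(c,1)$ grows like $c^{n-2}$, we have $\rho(c,j)>n+c$ for all $j$ when $c$ is large. For fixed $c$,
\[
\lim_{j\to\infty}\rho(c,j)=(c+1)^{n-1}-c^{n-1}\geq1+(n-1)c+3c^2>n+c .
\]
Thus only finitely many pairs $(c,j)$ have $\rho(c,j)\leq n+c$. For each of them the required inequality holds for large $s$, because $N_{s+j}-N_s$ tends to infinity with $s$.
\end{proof}

\begin{theorem}\label{th:forms}
Let $s\geq2$. Assume that $n\geq8$, or that $4\leq n\leq7$ and $s$ is sufficiently large. The ideal generated by $r$ general forms of degree $s$ in $n$ variables has a radical lifting if and only if
\[
r\leq n\qquad\text{or}\qquad r\geq\binom{n+s-1}{s}-s .
\]
\end{theorem}

\begin{proof}
We may assume that \eqref{eq:range} holds and that $r\leq N_s$. If $r\leq n$, then $r$ general forms of $R_s$ generate a radical ideal, and together with $x_n$ they form a regular sequence. Their restrictions to $\Pi$ are general, so we obtain the required lifting.

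Suppose that $a=N_s-r\leq s$. By Theorem \ref{th:a}, it is enough to show that the general $H\in\mathrm G(s,a)$ is generated by $H_s$. This is an open condition. It holds if $H_s$ is spanned by all monomials except $a$ of the $s$ monomials $x_0^ix_1^{s-1-i}x_2$. Indeed, a multiple of degree $s+1$ of an omitted monomial has two divisors of degree $s$ with different exponents of $x_2$, and one of them lies in $H_s$.

Finally, let $n<r<N_s-s$. Put $c=r-n$ and
\[
D=d-P_{s-1}=\sum_{j\geq0}\dim(S/H)_{s+j}.
\]
By Proposition \ref{prop:obstruction}, it suffices to show that $cD\geq sN_s-n$. If $c\geq s+1$, this follows from Lemma \ref{lem:numbers}, since $D\geq N_s-r\geq s+1$.

Let $c\leq s$. Set $k=s-1$ if $c=1$, and $k=\lfloor s/c\rfloor$ otherwise. By Lemma \ref{lem:growth},
\[
\dim(S/H)_{s+j}\geq N_{s+j}-rN_j\geq N_s+1\qquad(1\leq j\leq k).
\]
Hence $D\geq(k+1)N_s+k-r$. For $c=1$ this gives $D\geq sN_s+s-n-2\geq sN_s-n$. For $c\geq2$ we have $c(k+1)\geq s+1$ and $cr\leq s(n+s)<N_s$, by Lemma \ref{lem:numbers}. So $cD>sN_s$.
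\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
Let $n=4$ and $s=5$, so that $N_5=56$ and $70\leq d\leq126$. By Theorem \ref{th:main}, the very compressed ideals of colength $d$ are all smoothable exactly when
\[
70\leq d\leq75\qquad\text{or}\qquad117\leq d\leq126 .
\]
The ideal of $51$ general quintics lifts to the ideal of $75$ points of $\PP^4$, and its radical liftings form a family of dimension $45$. The ideal of $50$ general quintics has no radical lifting. Indeed, in Proposition \ref{prop:obstruction} the left side is at least $46\cdot6=276$, and the right side is $276$.

For $d=117$ we have $b=9$ and $c=5$. The scheme $Z$ of Proposition \ref{prop:zeros} consists of $c_4(E(5))=270$ points, and the proof of Theorem \ref{th:b} selects $117$ of them.
\end{example}

\begin{example}
We consider the four pairs excluded in \eqref{eq:range}. For $(n,s)=(4,2)$ and $(5,2)$ the dimension count is not sharp. The value $a=3$ satisfies $ab<n(d-1)$, but general algebras with Hilbert function $(1,4,3)$ or $(1,5,3)$ are not smoothable (see \cite{IE,CEVV,Zh}).

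For $(n,s)=(4,3)$, the inequality \eqref{eq:symmetric} excludes $6\leq a\leq10$, and Theorems \ref{th:a} and \ref{th:b} cover $a\leq3$ and $a\geq13$. For $(n,s)=(4,4)$, it excludes $6\leq a\leq25$, and the two theorems cover $a\leq4$ and $a\geq27$. Thus the only cases with $n\geq4$ and $s\geq3$ that our arguments do not decide are
\[
n=4,\qquad d\in\{19,20,26,27,40,61\}.
\]
\end{example}

\begin{example}
Let $n=3$. All very compressed ideals with $d\leq95$ are smoothable \cite{DJNT}, and the dimension count first excludes $d=96$. There are infinitely many larger values of $d$ for which they are again all smoothable. Indeed, by Theorems \ref{th:a} and \ref{th:b}, the general ideal of $\mathrm G(s,a)$ has a radical lifting if $a\leq s$ or $b\leq s+1$.

On the other hand, let $s\geq12$, $a\geq s+3$ and $b\geq s+6$. Then
\[
ac\geq(s+3)(N_s-s-6)=sN_s-3+\frac{s^2-9s-24}{2}\geq sN_s-3 .
\]
By \eqref{eq:symmetric} and Proposition \ref{prop:iarrobino}, the general ideal is not smoothable. For $s\geq12$ the cases we leave open are therefore $a=s+1,s+2$ and $s+2\leq b\leq s+5$.
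\end{example}

\end{document}
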